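\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Blow-up of critical Besov norms]{A short proof of the blow-up of critical Besov norms for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Albritton's theorem that a mild solution of the Navier-Stokes equations with maximal existence time $T^*<\infty$ satisfies
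\[
\lim_{t\uparrow T^*}\norm{u(t)}_{\dot B^{-1+3/p}_{p,q}(\R^3)}=\infty,\qquad 3<p,q<\infty.
\]
The proof does not use weak solutions, the pressure, or the Caffarelli-Kohn-Nirenberg theory. Regularity near spatial infinity comes from a barrier argument for the local enstrophy, and backward uniqueness comes from one weighted energy estimate. Both are proved in full.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the growth of scale-invariant norms at a possible singularity of the incompressible Navier-Stokes equations
\begin{equation}\tag{NSE}
\p_t u-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \div u=0,\qquad u(\cdot,0)=u_0
\end{equation}
in $\R^3\times(0,T)$. A norm is called critical if it is preserved by the symmetry
\begin{equation}\label{scaling}
u(x,t)\mapsto\lambda u(\lambda x,\lambda^2t).
\end{equation}
Leray \cite{leray} showed that the subcritical norms $\norm{u(t)}_{L^p}$, $p>3$, tend to infinity at a finite maximal existence time $T^*$. The critical case $p=3$ is much harder. Escauriaza, Seregin, and \v Sver\'ak \cite{ess} proved that $\norm{u(t)}_{L^3}$ is unbounded as $t\uparrow T^*$, and Seregin \cite{seregin} proved that it tends to infinity. The space $L^3$ embeds in the critical Besov spaces $\dot B^{s_p}_{p,q}$, where $s_p:=-1+3/p$ and $3<p,q<\infty$. Gallagher, Koch, and Planchon \cite{gkp} showed by profile decomposition that these weaker norms are also unbounded, and Albritton \cite{albritton} obtained the full limit:

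\begin{thm}[Blow-up of critical Besov norms]\label{main}
Let $3<p,q<\infty$, and let $u$ be the mild solution of {\rm(NSE)} with divergence-free initial data $u_0\in\dot B^{s_p}_{p,q}(\R^3)$. If its maximal existence time $T^*$ is finite, then
\[
\lim_{t\uparrow T^*}\norm{u(t)}_{\dot B^{s_p}_{p,q}(\R^3)}=\infty .
\]
\end{thm}

The meaning of $u$ and $T^*$ is recalled in Section \ref{sec:mild}. A second proof, with an extension to $q=\infty$ under a condition on $u(T^*)$, was given by Albritton and Barker \cite{ab}. Both proofs construct a class of weak solutions obeying the local energy inequality and establish a compactness theorem for it. They then appeal to the $\varepsilon$-regularity theory of Caffarelli, Kohn, and Nirenberg \cite{ckn} and to the uniqueness theorems for parabolic inequalities in \cite{ess}.

Our purpose is to prove Theorem \ref{main} without this machinery. As in \cite{seregin,albritton}, we rescale along a sequence of times at which the norm is bounded. As in \cite{albritton}, we control the rescaled solutions by the splitting method of Calder\'on \cite{calderon}. The rest of the argument is simplified in three ways.

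First, we never construct a limit solution, and we never locate a singular point. We take limits only of the velocity at one regular time and of the vorticity in a distant half-space. The first limit is real analytic, and Leray's lower bound shows that its curl is not zero. The second vanishes at the final time, and hence on an open set at the regular time. This is already a contradiction. Weak-strong uniqueness, suitability, persistence of singularities, and Carleman estimates for unique continuation are not needed.

Second, the bounds in the distant half-space follow from an enstrophy estimate that does not involve the pressure (Proposition \ref{localreg}). We shrink a ball at a speed proportional to the local dissipation and show that the scale-invariant enstrophy inside it can never reach the value one. The idea of a shrinking cutoff is Tao's \cite[Theorem 10.1]{taoloc}; it also replaces \cite{ckn} in his quantitative $L^3$ theorem \cite{taoquant}. His argument rests on an $L^1_tL^\infty_x$ bound and a Whitney decomposition, and the barrier argument given here needs neither. Stronger regularity criteria without pressure are known \cite{wolf,lwz}, so the point of Proposition \ref{localreg} is its proof.

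Third, we need only a weak form of the backward uniqueness theorem of \cite{ess}, and this has a short direct proof (Lemma \ref{backward}). Wu and Zhang \cite{wz} observed that one Carleman inequality suffices in a half-space, using a weight that combines a superlinear power of the normal variable with a Gaussian. Our weight is a truncation of a linear function. The commutator computation itself is classical; see, e.g., \cite{ekpv}.

Beyond the local well-posedness theory that defines $u$ and $T^*$, we quote only textbook facts about linear equations and function spaces. The paper is arranged as follows:
\begin{itemize}
\item Section 2 contains the two a priori estimates, Propositions \ref{energy} and \ref{localreg}.
\item Section 3 deduces Theorem \ref{main}.
\item Section 4 is an appendix. It fixes notation and proves what we need about bounded mild solutions and backward uniqueness.
\end{itemize}

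\section{A priori estimates}

\subsection{Calder\'on's splitting}

The following lemma is a case of the splitting in \cite{albritton,barker}, and we prove it by the same truncation of dyadic blocks.

\begin{lem}[Splitting of the data]\label{split}
Let $3<p<\infty$ and $\sigma:=(p-3)/(p-2)\in(0,1)$. For every $\eta>0$, each divergence-free $f\in\dot B^{s_p}_{p,p}$ is a sum $a+b$ of divergence-free fields with
\[
\norm{a}_2^2\le C\eta^{2-p}\norm{f}_{\dot B^{s_p}_{p,p}}^p,\qquad
\norm{e^{t\Delta}b}_\infty\le C\eta\,t^{-\sigma/2}\quad(t>0),
\]
where $C=C(p)$.
\end{lem}

\begin{proof}
Let $f_j:=\dot\Delta_jf$ and $P_j:=\bP(\dot\Delta_{j-1}+\dot\Delta_j+\dot\Delta_{j+1})$, so that $f=\sum_jP_jf_j$. Put
\[
g_j:=f_j\mathbf 1_{\{|f_j|>\eta2^{j\sigma}\}},\qquad a:=\sum_jP_jg_j,\qquad b:=\sum_jP_j(f_j-g_j).
\]
Since $\sigma(2-p)=ps_p$, almost orthogonality gives
\[
\norm a_2^2\le C\sum_j\norm{g_j}_2^2\le C\eta^{2-p}\sum_j2^{jps_p}\norm{f_j}_p^p .
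\]
By \eqref{heatblock}, $\norm{e^{t\Delta}b}_\infty\le C\eta\sum_j2^{j\sigma}e^{-c4^jt}\le C\eta\,t^{-\sigma/2}$.
\end{proof}

\begin{prop}[Energy estimate]\label{energy}
Let $3<p<\infty$ and $\delta>0$. Let $u$ be a mild solution on $\R^3\times[0,1)$ that is bounded on $\R^3\times[0,T]$ for each $T<1$, and suppose that $\norm{u(0)}_{\dot B^{s_p}_{p,p}}\le M$. Then $u=U+V$, where
\begin{gather}
\sup_{0<t<1}\norm{U(t)}_2^2+\int_0^1\norm{\nabla U}_2^2\,dt\le E=E(p,M,\delta),\label{Ubound}\\
|V|+|\nabla V|\le\delta\quad\text{in }\R^3\times[\tfrac14,1).\label{Vbound}
\end{gather}
\end{prop}

\begin{proof}
Write $u(0)=a+b$ as in Lemma \ref{split}. If $\eta=\eta(p,\delta)$ is small, Lemma \ref{local} provides a mild solution $V$ with data $b$ that satisfies \eqref{Vbound} and $\norm{V(t)}_\infty\le t^{-\sigma/2}$ for $0<t\le1$. The difference $U:=u-V$ solves
\[
U=e^{t\Delta}a-\cB(U,u)-\cB(V,U).
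\]
Let $T<1$. By Lemma \ref{linear}, $U\in L^\infty(0,T;L^2)$, and so $F:=U\otimes u+V\otimes U$ belongs to $L^2(\R^3\times(0,T))$. Thus $U$ solves the linear Stokes system with $L^2$ data and force $-\div F$, $F\in L^2$. Such a solution lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and obeys the energy identity:
\[
\frac12\frac d{dt}\norm U_2^2+\norm{\nabla U}_2^2=\int F:\nabla U=\int V\otimes U:\nabla U\le\frac12\norm{\nabla U}_2^2+\frac12t^{-\sigma}\norm U_2^2 .
\]
The term $U\otimes u$ drops out because $u$ is bounded and divergence free. Since $\sigma<1$, Gronwall's lemma gives \eqref{Ubound}.
\end{proof}

\subsection{Local regularity from the enstrophy}

In this subsection, $0\le s\le\frac13$, and $u$ is a smooth divergence-free field on $\overline{B(1)}\times[s,1)$ whose vorticity $\omega:=\curl u$ satisfies
\begin{equation}\label{vorticity}
\p_t\omega-\Delta\omega=\curl(u\times\omega)=\omega\cdot\nabla u-u\cdot\nabla\omega .
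\end{equation}
Fix a radial, radially non-increasing function $\zeta\in C_0^\infty(B(1))$ with $\zeta=1$ on $B(\frac12)$. For $B(x,r)\subset B(1)$, define
\begin{gather*}
e(x,r,t):=r\int\zeta\Big(\frac{y-x}r\Big)^2|\omega(y,t)|^2\,dy,\\
N(t):=\norm{\nabla u(t)}_{L^2(B(1))}+\norm{u(t)}_{L^6(B(1))}.
\end{gather*}
The monotonicity of $\zeta$ gives
\begin{equation}\label{monotone}
\p_re\ge e/r .
\end{equation}

\begin{lem}[Growth of the local enstrophy]\label{growth}
For each $C_0>0$ there is $K\ge1$ with the following property. If $e(x,r,t)=1$ and $r\int_{B(x,r)}|\omega(y,t)|^2\,dy\le C_0$, then
\[
\p_te(x,r,t)\le KN(t)^2/r .
\]
\end{lem}

\begin{proof}
It is enough to prove this with the norms in $N$ taken over $B(x,r)$. The statement is then invariant under translations and \eqref{scaling}, so we may assume $x=0$ and $r=1$. Constants may depend on $C_0$. Note that $1=\norm{\zeta\omega}_2^2\le2N^2$. Let $Y:=\norm{\nabla(\zeta\omega)}_2$. Testing \eqref{vorticity} with $\zeta^2\omega$ gives
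\[
\frac12\p_te+Y^2=\int|\nabla\zeta|^2|\omega|^2+\int(u\times\omega)\cdot\curl(\zeta^2\omega)\le C+C\norm{\zeta u}_\infty(Y+1),
\]
because $\curl(\zeta^2\omega)=\zeta\big(\curl(\zeta\omega)+\nabla\zeta\times\omega\big)$ and $\norm{\omega}_{L^2(B(1))}\le C$. Since $\Delta u=-\curl\omega$, Agmon's inequality gives
\[
\norm{\zeta u}_\infty^2\le C\norm{\nabla(\zeta u)}_2\norm{\Delta(\zeta u)}_2\le CN(Y+N).
\]
Using $1\le2N^2$ and then Young's inequality, we obtain
\[
\frac12\p_te+Y^2\le CN^{1/2}(Y+N)^{3/2}\le Y^2+CN^2.\qedhere
\]
\end{proof}

\begin{prop}[Local regularity]\label{localreg}
There is an absolute constant $\varepsilon_0>0$ such that, if
\[
N(s)^2+\int_s^1N(t)^2\,dt\le\varepsilon_0\qquad\text{and}\qquad\sup_{s\le t<1}\norm{u(t)}_{L^2(B(1))}\le L,
\]
then $|\nabla^ku|\le C(k,L)$ in $B(\frac1{16})\times[\frac12,1)$ for all $k\ge0$.
\end{prop}

\begin{proof}
1. \textit{A shrinking barrier.} Cover $B(1)$ by finitely many balls of radius $\frac14$ centered in $B(1)$, and let $C_0$ be twice their number. Take $K$ from Lemma \ref{growth} and put $\varepsilon_0:=1/(8K)$. Define
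\[
\rho(t):=1-4K\int_s^tN(t')^2\,dt'\in[\tfrac12,1],\qquad r(x,t):=\frac{\rho(t)-|x|}2 .
\]
Let $h(x,t):=e(x,r(x,t),t)$ for $|x|<\rho(t)$, and $h:=0$ otherwise. Then $h$ is continuous on $\overline{B(1)}\times[s,1)$, and $h(\cdot,s)\le N(s)^2<1$. We claim that $h<1$ everywhere.

If not, there are a first time $t_0>s$ and a point $x_0$ with $h(x_0,t_0)=1$. Let $r_0:=r(x_0,t_0)>0$. For $x\in B(x_0,r_0)$, we have $r(x,t_0)\ge r_0/2$ and $h(x,t_0)\le1$, so
\[
r_0\int_{B(x,r_0/4)}|\omega(y,t_0)|^2\,dy\le2 .
\]
By the choice of $C_0$, Lemma \ref{growth} applies at $(x_0,r_0,t_0)$. Together with \eqref{monotone} and $\p_tr=-2KN^2$, it yields
\[
0\le\p_th(x_0,t_0)=\p_te+\p_re\,\p_tr\le\frac{KN(t_0)^2}{r_0}-\frac{2KN(t_0)^2}{r_0}.
\]
This is impossible, since $h(x_0,t_0)=1$ forces $N(t_0)>0$. The claim follows. Because $r(0,t)\ge\frac14$, the inequality $h(0,t)<1$ gives
\begin{equation}\label{enstrophybound}
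\sup_{s\le t<1}\norm{\omega(t)}_{L^2(B(1/8))}\le2 .
\end{equation}

2. \textit{Higher derivatives.} This is a version of Serrin's bootstrap \cite{serrin}. Suppose that $\omega$ is bounded in $L^\infty_tH^\beta_x$, $\beta\ge0$, on a cylinder $B(r)\times(t_1,1)$. Interior estimates for $-\Delta u=\curl\omega$ bound $u$ in $L^\infty_tH^{\beta+1}_x$ over any smaller ball. The product rule $H^{\beta+1}\cdot H^\beta\subset H^{\beta-1/2}$ then bounds $u\times\omega$ in $L^\infty_tH^{\beta-1/2}_x$ there. Hence, if $\chi$ is a smooth cutoff vanishing near the bottom and sides of the cylinder, \eqref{vorticity} bounds $(\p_t-\Delta)(\chi\omega)$ in $L^\infty_tH_x^{\beta-3/2}$. For $t\le1$, the norm of $e^{t\Delta}\colon H^{\beta-3/2}\to H^{\beta+1/4}$ is at most $Ct^{-7/8}$. Duhamel's formula therefore bounds $\chi\omega$ in $L^\infty_tH^{\beta+1/4}_x$.

Starting from \eqref{enstrophybound}, repeat this on a decreasing sequence of cylinders containing $B(\frac1{12})\times[\frac25,1)$. The Sobolev embedding finishes the proof.
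\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the conclusion fails, and let $m:=\max(p,q)$. Since $\dot B^{s_p}_{p,q}\hookrightarrow\dot B^{s_m}_{m,m}$, there are positive times $t_n\uparrow T^*$ such that $u(t_n)$ is bounded in $\dot B^{s_m}_{m,m}$. We fix a small absolute constant $\delta\in(0,c_0/2)$, where $c_0$ is as in Corollary \ref{leray}. One further smallness condition on $\delta$ appears in Step 3. We pass to subsequences without changing notation.

\smallskip
1. \textit{Rescaling.} Let $\lambda_n:=(T^*-t_n)^{1/2}$ and
\[
u_n(x,t):=\lambda_nu(y_n+\lambda_nx,\,t_n+\lambda_n^2t),\qquad(x,t)\in\R^3\times[0,1),
\]
with centers $y_n$ to be chosen. These are smooth mild solutions, and $u_n(0)$ is bounded in $\dot B^{s_m}_{m,m}$. Proposition \ref{energy} gives $u_n=U_n+V_n$ satisfying \eqref{Ubound} and \eqref{Vbound}, with $E$ independent of $n$. Changing $y_n$ merely translates this decomposition.

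\smallskip
2. \textit{The limit at a regular time.} Choose $s_n\in(\frac12,\frac34)$ with $\norm{\nabla U_n(s_n)}_2^2\le4E$. Then $\norm{U_n(s_n)}_6\le C\sqrt E$, and hence
\[
\norm{e^{t\Delta}u_n(s_n)}_\infty\le(C\sqrt E+\delta)\,t^{-1/4},\qquad0<t\le1 .
\]
Lemma \ref{local} with $\sigma=\frac12$ provides $\theta=\theta(E)\in(0,\frac18)$ such that, at the time $\tau_n:=s_n+\theta$,
\begin{equation}\label{analytic}
\norm{\p^\alpha u_n(\tau_n)}_\infty\le C(E)^{|\alpha|+1}\alpha!\qquad\text{for all multi-indices }\alpha .
\end{equation}
By Corollary \ref{leray}, $\norm{u_n(\tau_n)}_\infty\ge c_0$. We now choose $y_n$ so that $|u_n(0,\tau_n)|\ge c_0/2$.

Along a subsequence, $\tau_n\to\tau\in(\frac12,1)$, and $u_n(\tau_n)$ converges locally uniformly, with all derivatives, to a field $v$. This field is bounded and divergence free, and it is real analytic by \eqref{analytic}. It is not constant, because $|v(0)|>\delta$, whereas
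\[
\int(|v|-\delta)_+^2\le\liminf_n\norm{U_n(\tau_n)}_2^2\le E .
\]
A bounded field with zero divergence and zero curl is constant by Liouville's theorem. Thus $\curl v\not\equiv0$, and by analyticity,
\begin{equation}\label{nonzero}
\curl v\text{ does not vanish identically on any non-empty open set.}
\end{equation}

3. \textit{The limit in a distant half-space.} The measures
\[
\mu_n:=\Big(\int_0^1|U_n|^2+|\nabla U_n|^2\,dt\Big)\,dx
\]
have mass at most $E$. A subsequence converges weakly-$*$ to a finite measure $\mu$ on $\R^3$. Choose $R$ with $\mu(\{x_1\ge R-1\})<\delta^2$, and let $H:=\{x_1>R\}$.

Fix $z\in H$. For all large $n$, we have $\mu_n(\overline{B(z,1)})<\delta^2$. Let $N$ be the quantity in Section 2.2 for the field $u_n(z+\cdot,\cdot)$. The Sobolev inequality and \eqref{Vbound} give $\int_{1/4}^1N^2\,dt\le C\delta^2$. Hence, for some $s\in(\frac14,\frac13)$,
\[
N(s)^2+\int_s^1N^2\,dt\le C\delta^2
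\]
with an absolute constant $C$. We require $C\delta^2\le\varepsilon_0$, so that Proposition \ref{localreg} applies with $L=L(E)$. By a finite covering, for each compact $D\subset H$ and all $n\ge n(D)$,
\[
|\nabla^ku_n|\le C(k,E)\quad\text{in }D\times[\tfrac12,1),\qquad k\ge0 .
\]
The constants do not depend on $D$. By \eqref{vorticity}, the vorticities $\omega_n:=\curl u_n$ satisfy on the same sets
\begin{equation}\label{diffineq}
|\p_t\nabla^k\omega_n|\le C(k,E),\qquad|\p_t\omega_n-\Delta\omega_n|\le C(E)\big(|\omega_n|+|\nabla\omega_n|\big).
\end{equation}
In particular, $\omega_n$ extends continuously to $t=1$ there. By the Arzel\`a-Ascoli theorem, a subsequence converges with all spatial derivatives, uniformly on compact subsets of $H\times[\frac12,1]$. The limit $\omega$ has bounded spatial derivatives of every order, satisfies \eqref{diffineq} almost everywhere, and
\begin{equation}\label{match}
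\omega(\cdot,\tau)=\curl v\quad\text{in }H .
\end{equation}

4. \textit{Backward uniqueness.} Let $f\in\dot B^{s_m}_{m,m}$ be the limit in $\cS'$ of a subsequence of $u(t_j)$, and put $f_n:=\lambda_nf(y_n+\lambda_n\cdot)$. For fixed $n$, we have $u_n(t)\to f_n$ in $\cS'$ along a sequence of times $t\uparrow1$. Therefore $\omega_n(\cdot,1)=\curl f_n$ in the interior of $D$ for $n\ge n(D)$.

We claim that $f_n\to0$ in $\cS'$. Write $f=f'+f''$ with $f':=\sum_{|j|\le J}\dot\Delta_jf\in L^\infty$. The rescalings of $f'$ are $O(\lambda_n)$ in $L^\infty$. Those of $f''$ have $\dot B^{s_m}_{m,m}$ norm at most $C\norm{f''}_{\dot B^{s_m}_{m,m}}$, which tends to zero as $J\to\infty$ because $m<\infty$. This proves the claim, and so $\omega(\cdot,1)=0$ in $H$.

Since $\tau>\frac12$, Lemma \ref{backward} now shows that $\omega(\cdot,\tau)$ vanishes on a half-space contained in $H$. This contradicts \eqref{nonzero} and \eqref{match}.
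\end{proof}

\section{Appendix}

\subsection{Notation and Besov spaces}

We write $\norm\cdot_r$ for the norm of $L^r(\R^3)$, $B(x,r)$ for an open ball, $B(r):=B(0,r)$, and $\bP$ for the Leray projector. Let $\dot\Delta_j$, $j\in\Z$, be the homogeneous Littlewood-Paley blocks. For $3<p,q<\infty$, the space $\dot B^{s_p}_{p,q}$ consists of the tempered distributions $f=\sum_j\dot\Delta_jf$ with
\[
\norm f_{\dot B^{s_p}_{p,q}}:=\big\lVert2^{js_p}\norm{\dot\Delta_jf}_p\big\rVert_{\ell^q(\Z)}<\infty .
\]
We use the following facts from \cite[Chapter 2]{bcd}. The norm is translation invariant, and it is invariant up to a constant under $f\mapsto\lambda f(\lambda\cdot)$. The space increases with $p$ and with $q$, and it embeds continuously in $\cS'$. Every bounded sequence has a subsequence that converges in $\cS'$ to an element of the space. Finally,
\begin{equation}\label{heatblock}
\norm{\nabla^ke^{t\Delta}\bP\dot\Delta_jf}_r\le C_k2^{jk}e^{-c4^jt}\norm f_r,\qquad1\le r\le\infty .
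\end{equation}

\subsection{Mild solutions}\label{sec:mild}

A mild solution with divergence-free data $u_0$ is a solution of
\[
u=e^{t\Delta}u_0-\cB(u,u),\qquad\cB(v,w)(t):=\int_0^te^{(t-s)\Delta}\bP\div(v\otimes w)(s)\,ds,
\]
where $\div(v\otimes w)_i=\p_j(v_iw_j)$. The kernel of $e^{t\Delta}\bP\div$ has $L^1$ norm $Ct^{-1/2}$ \cite[Chapter 11]{lr}, so
\begin{equation}\label{oseen}
\norm{\cB(v,w)(t)}_r\le C\int_0^t(t-s)^{-1/2}\norm{v\otimes w(s)}_r\,ds,\qquad1\le r\le\infty .
\end{equation}
Bounded mild solutions are smooth for $t>0$ and satisfy \eqref{vorticity}; see \cite[Section 4]{knss}.

The solution in Theorem \ref{main} is the one given by the standard local theory \cite{cannone,gip,bcd}, which is reviewed in \cite[Section 4]{albritton}. It is the unique mild solution with
\begin{equation}\label{class}
u\in C([0,T];\dot B^{s_p}_{p,q})\cap C((0,T];L^p\cap L^\infty)
\end{equation}
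and $t^{-s_p/2}\norm{u(t)}_p+t^{1/2}\norm{u(t)}_\infty\to0$ as $t\downarrow0$. The time $T^*$ is the supremum of those $T$ for which it exists.

For $0\le\sigma<1$ and $T<\infty$, let $X^\sigma_T$ be the space of fields with finite norm $\sup_{0<t\le T}t^{\sigma/2}\norm{v(t)}_\infty$. By \eqref{oseen},
\begin{equation}\label{bilinear}
\norm{\cB(v,w)}_Z+\norm{\cB(w,v)}_Z\le C_\sigma T^{(1-\sigma)/2}\norm v_{X^\sigma_T}\norm w_Z
\end{equation}
both for $Z=X^\sigma_T$ and for $Z=L^\infty(0,T;L^r)$.

\begin{lem}[Persistence and uniqueness]\label{linear}
Let $a\in L^r$, and let $U,v,w\in X^\sigma_T$ satisfy $U=e^{t\Delta}a-\cB(U,w)-\cB(v,U)$. Then $U\in L^\infty(0,T;L^r)$. If $a=0$, then $U=0$.
\end{lem}

\begin{proof}
On a short time interval, the operator $\cL:=\cB(\cdot,w)+\cB(v,\cdot)$ has norm less than one on both spaces in \eqref{bilinear}. There $U=\sum_k(-\cL)^ke^{t\Delta}a$, and the series converges in both. The length of the interval depends only on $\sigma$ and the norms of $v$ and $w$, so finitely many restarts reach $T$.
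\end{proof}

Spatial analyticity is a classical property of mild solutions; see, e.g., \cite{gk}. The short proof below uses the parameter trick of Angenent \cite{angenent}.

\begin{lem}[Existence and analyticity]\label{local}
For $0\le\sigma<1$, there is $c_\sigma>0$ with the following property. Suppose that $b$ is divergence free, $\norm{e^{t\Delta}b}_{X^\sigma_T}\le A$, and $AT^{(1-\sigma)/2}\le c_\sigma$. Then there is a unique mild solution $v\in X^\sigma_T$ with data $b$, and for all multi-indices $\alpha$,
\[
\norm{\p^\alpha v(t)}_\infty\le2A\,t^{-\sigma/2}\,\alpha!\,(c_\sigma\sqrt t)^{-|\alpha|},\qquad0<t\le T .
\]
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{linear}. Let $\xi\in\bC^3$ with $\max_i|\xi_i|\le c_\sigma T^{-1/2}$. If $c_\sigma$ is small, \eqref{bilinear} shows that
\[
w\mapsto e^{t\Delta}b-\cB(w,w-\xi)
\]
is a contraction of the closed ball of radius $2A$ in the complexification of $X^\sigma_T$, uniformly in $\xi$. Its fixed point $v_\xi$ is a uniform limit of polynomials in $\xi$, so it is holomorphic in $\xi$. The field $v:=v_0$ is the desired solution.

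For real $\xi$, the field $w(x,t):=v(x+t\xi,t)$ is also a fixed point in the ball, since the translation adds to the equation only the term $\xi\cdot\nabla w=\bP\div(w\otimes\xi)$. Hence $v(x+T\xi,T)=v_\xi(x,T)$. Cauchy's inequalities in $\xi$ give the estimate at $t=T$. The hypotheses remain true when $T$ is decreased, which gives it for all $t\le T$.
\end{proof}

\begin{cor}[Leray's lower bound]\label{leray}
In Theorem \ref{main}, $\norm{u(t)}_\infty\ge c_0(T^*-t)^{-1/2}$ for $0<t<T^*$, where $c_0$ is the constant of Lemma \ref{local} for $\sigma=0$.
\end{cor}

\begin{proof}
If this fails at $t_0$, Lemma \ref{local} continues $u$ as a bounded mild solution on $[t_0,T]$ with $T>T^*$. By Lemma \ref{linear}, the continuation is bounded in $L^p$. Hence $u\otimes u\in L^\infty(t_0,T;L^p\cap L^\infty)$. By \eqref{heatblock}, the Duhamel term $G(t):=u(t)-e^{(t-t_0)\Delta}u(t_0)$ satisfies
\[
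\sup_{t_0\le t\le T}\norm{\dot\Delta_jG(t)}_{L^p\cap L^\infty}\le C2^{-|j|},\qquad j\in\Z,
\]
and each $\dot\Delta_jG$ is continuous in time with values in $L^p\cap L^\infty$. Since $|s_p|<1$, the continuation satisfies \eqref{class}. This contradicts the definition of $T^*$.
\end{proof}

The last estimate also places the continuation in the Chemin-Lerner spaces $\tilde L^r_T\dot B^{s_p+2/r}_{p,q}$, $r>2$. The corollary therefore holds as well when these spaces are used to define $T^*$, as in \cite{gkp,albritton}.

\subsection{Backward uniqueness}

\begin{lem}[Backward uniqueness far from the boundary]\label{backward}
Let $\omega$ be a vector field on $\{x_1>0\}\times[0,T]$ such that $\nabla^k\omega$ is bounded and uniformly Lipschitz in time for each $k\ge0$. Suppose that
\[
|\p_t\omega-\Delta\omega|\le A(|\omega|+|\nabla\omega|)\quad\text{a.e.},\qquad\omega(\cdot,T)=0 .
\]
Then, for each $t\in(0,T)$, the field $\omega(\cdot,t)$ vanishes on a half-space $\{x_1>R(t)\}$.
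\end{lem}

\begin{proof}
1. \textit{The weight.} Let $\chi(x_1)$ be smooth, with $\chi=0$ for $x_1\le1$ and $\chi=1$ for $x_1\ge2$. The field $w:=\chi(x_1)e^{-\sqrt{1+|x|^2}}\omega$ decays exponentially together with its derivatives, and
\begin{equation}\label{wineq}
|\p_tw-\Delta w|\le A_1(|w|+|\nabla w|)+Ce^{-|x|}\mathbf 1_{\{1\le x_1\le2\}},
\end{equation}
where $A_1=A_1(A)$. For parameters $\kappa\ge2$, $\gamma\ge2$, and $0<\varepsilon\le1$, put
\[
g(t):=\gamma(e^{\kappa t}-1),\qquad\phi(x,t):=\frac{g(t)\,x_1}{1+\varepsilon x_1},\qquad f:=e^\phi w .
\]
Dots and primes denote derivatives in $t$ and $x_1$. On $\{x_1\ge1\}$, which contains the support of $w$, the weight $\phi$ and its derivatives are bounded. Since $\dot g=\kappa(g+\gamma)$, we have there
\begin{equation}\label{weight}
\ddot\phi=\kappa\dot\phi,\qquad\phi'\dot\phi'\ge\kappa\phi'^2,\qquad\dot\phi\ge\kappa\gamma/2\ge2 .
\end{equation}
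Also, $|\phi'|\le g(T)$, while $\phi''$ and $\phi''''$ tend to zero uniformly as $\varepsilon\to0$. We take $\varepsilon$ so small, depending on $\kappa$ and $\gamma$, that
\begin{equation}\label{smalleps}
4|\phi''|\le1,\qquad4\phi'^2|\phi''|+|\phi''''|\le1 .
\end{equation}
The constants $C$ and $K$ below do not depend on $\kappa$, $\gamma$, or $\varepsilon$.

\smallskip
2. \textit{The energy estimate.} Let $h:=e^\phi(\p_tw-\Delta w)$. Then
\[
\dot f=Sf-Zf+h,\qquad S:=\Delta+W,\quad W:=\dot\phi+\phi'^2,\quad Z:=2\phi'\p_1+\phi'' .
\]
Consider the Lipschitz function
\[
I(t):=\int|\nabla f|^2-W|f|^2\,dx=-\la Sf,f\ra .
\]
For almost every $t$,
\begin{align*}
\dot I&=-2\norm{Sf}_2^2-2\la Sf,h\ra+2\la Sf,Zf\ra-\int\dot W|f|^2\\
&\le\frac12\norm h_2^2+2\la Sf,Zf\ra-\int\dot W|f|^2 .
\end{align*}
Integration by parts gives
\[
2\la\Delta f,Zf\ra=\int\phi''''|f|^2-4\phi''|\p_1f|^2,\qquad2\la Wf,Zf\ra=-2\int\phi'W'|f|^2,
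\]
and $\dot W+2\phi'W'=\ddot\phi+4\phi'\dot\phi'+4\phi'^2\phi''$. By \eqref{weight} and \eqref{smalleps}, therefore,
\[
\dot I\le\frac12\norm h_2^2+\norm{\nabla f}_2^2+\norm f_2^2-\kappa\int(\dot\phi+4\phi'^2)|f|^2 .
\]
We have $e^\phi|\nabla w|\le|\nabla f|+|\phi'||f|$, and $\phi\le2g(T)$ for $1\le x_1\le2$. Hence \eqref{wineq} gives $K=K(A)\ge1$ such that
\begin{align*}
\frac12\norm h_2^2+\norm{\nabla f}_2^2+\norm f_2^2&\le K\int|\nabla f|^2+(1+\phi'^2)|f|^2\,dx+Ce^{4g(T)}\\
&=KI+K\int(1+\dot\phi+2\phi'^2)|f|^2+Ce^{4g(T)} .
\end{align*}
Now fix $\kappa:=2K$. Since $\dot\phi\ge2$, the last two displays yield
\begin{equation}\label{key}
\dot I\le KI-\norm f_2^2+Ce^{4g(T)} .
\end{equation}

3. \textit{Conclusion.} We have $I(T)=0$. Moreover, $I(0)\le\norm{\nabla w(0)}_2^2$, because $\phi(\cdot,0)=0$ and $W\ge0$. Multiply \eqref{key} by $e^{-Kt}$, integrate over $(0,T)$, and let $\varepsilon\to0$. By Fatou's lemma,
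\[
\int_0^T\!\!\int e^{2g(t)x_1-4g(T)}|w|^2\,dx\,dt\le C
\]
for every $\gamma\ge2$. Letting $\gamma\to\infty$, we find that $w$, and with it $\omega$, vanishes wherever $(e^{\kappa t}-1)x_1>2(e^{\kappa T}-1)$.
\end{proof}

\end{document}
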